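\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\area}{area}

\title{Lichnerowicz and Buser type estimates for the magnetic Laplacian with an arbitrary magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Lichnerowicz and Buser type estimates for the magnetic Laplacian on a closed Riemannian manifold with no restriction on the magnetic field. For positive Ricci curvature, we obtain a spectral gap in terms of the $L^2$-norm of the field. On surfaces the $L^1$-norm suffices, and we find the optimal threshold. For $\ric\ge-K$, we prove $\lambda_k^\alpha\le Ch_k^\alpha\big(h_k^\alpha+\sqrt{K+\|d\alpha\|_\infty}\big)$ with $C$ independent of $k$ and of the dimension. Up to the value of $C$, this is optimal for every $k$ and every dimension $n\ge3$.
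\end{abstract}

\section{Introduction}

A magnetic potential can lift the lowest eigenvalue of the Laplacian on a closed manifold above zero and can make it degenerate. Shigekawa \cite{Sh} characterized the potentials for which this eigenvalue vanishes. Lange, Liu, Peyerimhoff and Post \cite{LLPP} bounded all magnetic eigenvalues from below by Cheeger type constants, and Colbois, El Soufi, Ilias and Savo \cite{CEIS} gave upper bounds involving the $L^2$-norm of the field. Egidi, Liu, M\"unch and Peyerimhoff \cite{ELMP} proved two estimates under a lower Ricci curvature bound: a Lichnerowicz type theorem for uniformly small fields, and Buser type inequalities for vanishing fields. In this article, we remove both restrictions.

Throughout, $(M,g)$ is a closed connected Riemannian manifold of dimension $n$ and $\alpha$ is a smooth real $1$-form on $M$. We write $\lambda_1^\alpha\le\lambda_2^\alpha\le\cdots$ for the eigenvalues of the magnetic Laplacian $\Delta^\alpha$, and $0=\lambda_1<\lambda_2\le\cdots$ for those of the Laplacian $\Delta$. All norms $\|\cdot\|_p$ refer to the \emph{normalized} volume measure $\mu$, so that $\|d\alpha\|_1\le\|d\alpha\|_2\le\|d\alpha\|_\infty$.

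Suppose that $\ric\ge K>0$. Then $\lambda_2\ge nK/(n-1)$ by the theorem of Lichnerowicz. According to \cite[Theorem 1.1]{ELMP}, if $b:=\|d\alpha\|_\infty\le(1+2\sqrt{(n-1)/n})^{-1}K$, then $\lambda_1^\alpha\le a_-$ and $\lambda_2^\alpha\ge a_+$, where $a_-\le a_+$ are the roots of
\begin{equation}\label{eq:old}
\tfrac{n-1}{n}\lambda^2-(K-b)\lambda+b^2 .
\end{equation}
See \cite{HK} for a version with boundary and \cite{EGHP} for a discussion of sharpness. The upper bound was improved in \cite[Corollary 9]{CEIS} to
\begin{equation}\label{eq:CEIS}
\lambda_1^\alpha\le\frac{\|d\alpha\|_2^2}{2K}\qquad\text{for every }\alpha .
\end{equation}
Our first result gives lower bounds which also hold for every $\alpha$.

\begin{thm}[Lichnerowicz Theorem for arbitrary fields]\label{thm:L}
Let $n\ge2$ and $\ric\ge K>0$, and let $\alpha$ be any magnetic potential. Define $\gamma_j\ge0$ by $\lambda_j^\alpha=\frac{K}{n-1}\gamma_j(\gamma_j+n-1)$. Then
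\begin{equation}\label{eq:L}
\sqrt{\gamma_1}+\sqrt{\gamma_2}\ge1\qquad\text{and}\qquad\lambda_1^\alpha+\lambda_2^\alpha\ge\frac{nK}{2(n-1)} .
\end{equation}
Consequently,
\begin{equation}\label{eq:gap}
\lambda_2^\alpha-\lambda_1^\alpha\ge\max\left\{\frac{nK-\sqrt2\,(n+1)\|d\alpha\|_2}{n-1},\ \frac{nK}{2(n-1)}-\frac{\|d\alpha\|_2^2}{K}\right\}.
\end{equation}
\end{thm}

For $\alpha=0$, the first inequality in \eqref{eq:L} is the classical theorem. The second one is sharp for $n=2$ (Example \ref{ex:monopole}). By \eqref{eq:gap}, $\lambda_1^\alpha$ is simple whenever $\|d\alpha\|_2<\sqrt{n/(2n-2)}\,K$. This threshold is more than twice that of \cite{ELMP}, and it refers to a weaker norm. No dimension-free threshold can exceed $3K/2$ (Example \ref{ex:hopf}). For uniformly small fields, $a_+$ may be better than the bound resulting from \eqref{eq:L}. That regime is covered by Proposition \ref{prop:small}, which replaces $b^2$ by $b^2/2$ in \eqref{eq:old}.

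We have not determined the best constants for $n\ge3$. On surfaces, however, we can pass to the $L^1$-norm and find the exact threshold.

\begin{thm}[Optimal threshold on surfaces]\label{thm:S}
Let $n=2$, $\ric\ge K>0$ and $\nu:=\|d\alpha\|_1/K<1/2$. Then
\begin{equation}\label{eq:S}
\lambda_1^\alpha\le\nu(\nu+1)K\qquad\text{and}\qquad\lambda_2^\alpha-\lambda_1^\alpha\ge(1-2\nu)(2-\nu-\nu^2)K>0 .
\end{equation}
The first inequality is sharp for each such $\nu$. For every $\nu_0>1/2$, the unit sphere carries a potential with $\|d\alpha\|_1<\nu_0$ and $\lambda_1^\alpha=\lambda_2^\alpha$.
\end{thm}

We turn to Buser's inequality \cite{Bu}, whose dimension-free form is due to Ledoux \cite{Le}. Higher order versions for $\Delta$, with constants growing in $k$, were given in \cite{Fu,Liu}, and graph connection Laplacians were treated in \cite{LMP}. Let $h_k^\alpha$ be the $k$-way magnetic Cheeger constant (Definition \ref{def:h}). For $\ric\ge-K$, $K\ge0$, and $d\alpha=0$, it was shown in \cite[Theorem 1.2 and Corollary 6.6]{ELMP} that
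\begin{equation}\label{eq:oldB}
2\sqrt t\,h_k^\alpha\ge\tfrac1k-e^{-t\lambda_k^\alpha}\quad\big(0\le t\le\tfrac1{2K}\big),\qquad
\lambda_k^\alpha\le2\log(2k)\max\{K,2k^2(h_k^\alpha)^2\}.
\end{equation}
We remove the hypothesis $d\alpha=0$ together with all dependence on $k$.

\begin{thm}\label{thm:t}
Let $\ric\ge-K$ with $K\ge0$, let $\alpha$ be any magnetic potential, and put $\kappa:=K+\|d\alpha\|_\infty$. Then, for all $k\in\N$ and all $t>0$ with $2\kappa t\le1$,
\[
6\sqrt t\,h_k^\alpha\ge\frac{t\lambda_k^\alpha}{1+t\lambda_k^\alpha}.
\]
\end{thm}

\begin{thm}[Buser inequality for arbitrary fields]\label{thm:B}
Let $\ric\ge-K$ with $K\ge0$. Then, for every magnetic potential $\alpha$ and every $k\in\N$,
\begin{equation}\label{eq:B}
\lambda_k^\alpha\le\max\left\{12\sqrt{2(K+\|d\alpha\|_\infty)}\;h_k^\alpha,\ 144\,(h_k^\alpha)^2\right\}.
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:B}]
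Assume $\lambda_k^\alpha>0$ and use Theorem \ref{thm:t} with $1/t=\max\{2\kappa,\lambda_k^\alpha\}$. Since $t\lambda_k^\alpha\le1$, we get $\lambda_k^\alpha\le12h_k^\alpha/\sqrt t$, which gives \eqref{eq:B}.
\end{proof}

Proposition \ref{prop:opt} shows that, for all $n\ge3$ and all $k$, no bound in terms of $h_k^\alpha$, $K$ and $\|d\alpha\|_\infty$ can improve on \eqref{eq:B} by more than a universal factor.

The proofs in \cite{Le,ELMP} rest on a pointwise gradient estimate for the heat semigroup. When $d\alpha\ne0$, the Bochner formula behind that estimate contains a derivative of the field. We use instead an integral estimate over the set where the magnetic gradient is large.

Section \ref{s:pre} fixes conventions, and Section \ref{s:boch} contains this integral estimate. Theorems \ref{thm:L} and \ref{thm:S} are proved in Section \ref{s:L}, and Theorem \ref{thm:t} in Section \ref{s:B}.

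\section{Preliminaries}\label{s:pre}

\subsection{Magnetic Laplacian, heat semigroup and resolvent}

We put $d^\alpha f=df+if\alpha$ and $\Delta^\alpha=(d^\alpha)^*d^\alpha$, and write $(\cdot,\cdot)$ for the inner product of $L^2(\mu)$. For real $\chi$ we have $d^\alpha(e^{i\chi}f)=e^{i\chi}d^{\alpha+d\chi}f$, so $\alpha$ and $\alpha+d\chi$ have the same spectrum. The norm of $B=d\alpha$ is given by $|B|^2=\sum_{j<l}B_{jl}^2$ in an orthonormal frame. It dominates the operator norm of the matrix $(B_{jl})$.

We use semigroup domination in the following form (see \cite{HSU} and \cite[Chapter VII]{Gu}). Let $\nabla$ be a metric connection on a vector bundle over a weighted, possibly incomplete, Riemannian manifold, and let $W\ge c$ be a smooth self-adjoint endomorphism field, where $c\in\R$. Then the Friedrichs extensions satisfy
\begin{equation}\label{eq:dom}
\big|e^{-t(\nabla^*\nabla+W)}s\big|\le e^{-ct}e^{-td^*d}|s|
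\end{equation}
for all $L^2$-sections $s$. In particular, the operators
\[
P_t^\alpha:=e^{-t\Delta^\alpha}\qquad\text{and}\qquad R_t^\alpha:=(1+t\Delta^\alpha)^{-1}=\int_0^\infty e^{-s}P^\alpha_{st}\,ds
\]
are contractions on $L^1(\mu)$ and on $L^\infty(\mu)$.

\subsection{Frustration index and Cheeger constants}

\begin{defin}[\cite{LLPP,ELMP}]\label{def:h}
For a Borel set $\Omega\subseteq M$ with open $r$-neighbourhoods $\Omega_r$, put
\[
\iota^\alpha(\Omega)=\inf_\tau\int_\Omega|d^\alpha\tau|\,d\mu,\qquad
\area(\partial\Omega)=\liminf_{r\to0}\frac{\mu(\Omega_r\setminus\Omega)}{r},
\]
where $\tau$ runs over the smooth $U(1)$-valued functions on $\Omega$. Let
\[
\phi^\alpha(\Omega)=\frac{\iota^\alpha(\Omega)+\area(\partial\Omega)}{\mu(\Omega)},\qquad h_k^\alpha=\inf\max_{1\le p\le k}\phi^\alpha(\Omega_p),
\]
with the infimum over disjoint sets $\Omega_1,\dots,\Omega_k$ of positive measure.
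\end{defin}

The normalization of $\mu$ does not affect $\phi^\alpha$. Smoothness of $\tau$ is understood up to the boundary, that is, on a neighbourhood of $\overline\Omega$. Such a convention is implicit in \cite[Example 2.7]{ELMP}, since otherwise the complement of a point would give $h_1^\alpha=0$ on every circle.

\begin{lemma}\label{lem:approx}
Let $\Omega$ and $\tau$ be as above, with $\area(\partial\Omega)<\infty$. There are smooth functions $f_j$ with $|f_j|\le1$ such that $f_j\to\tau1_\Omega$ in $L^2$ and
\[
\limsup_{j\to\infty}\|d^\alpha f_j\|_1\le\int_\Omega|d^\alpha\tau|\,d\mu+\area(\partial\Omega).
\]
\end{lemma}

\begin{proof}
The hypothesis gives $\mu(\overline\Omega\setminus\Omega)=0$. If $r_j\to0$ realizes the lower limit in Definition \ref{def:h}, the Lipschitz functions $(1-\operatorname{dist}(\cdot,\Omega)/r_j)_+\tau$ have all the required properties except smoothness. Now apply $P_s^\alpha$, which tends strongly to the identity on $H^1$ as $s\to0$.
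\end{proof}

\begin{ex}\label{ex:circle}
On the circle $\R/\ell\Z$, take $\alpha=(k\pi/\ell)\,dx$. The eigenvalues are $(2j+k)^2\pi^2/\ell^2$, $j\in\Z$, so $\lambda_k^\alpha=(k\pi/\ell)^2$. Using $k$ disjoint arcs of length close to $\ell/k$, we find $h_k^\alpha\le2k/\ell$.
\end{ex}

\section{A truncated Bochner type formula}\label{s:boch}

Let $u\in C^\infty(M,\C)$, $\omega=d^\alpha u$ and $v=|\omega|$. Let $\nabla^\alpha=\nabla+i\alpha$, with $\nabla$ the Levi-Civita connection, and let $H_{jl}=\nabla_j^\alpha\omega_l$ be the magnetic Hessian in an orthonormal frame. The following is a divergence form of \cite[Theorem 4.1]{ELMP}.

\begin{lemma}\label{lem:boch}
There is a smooth vector field $X=\frac12\nabla(v^2)+Y$ with $|Y|\le(|\Delta^\alpha u|+|B||u|)v$ and
\begin{equation}\label{eq:boch}
\dvg X\ge|H|^2-|\Delta^\alpha u|^2-|B|^2|u|^2+\ric(\omega,\bar\omega)-|B|v^2 .
\end{equation}
\end{lemma}

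\begin{proof}
Summing over repeated indices, we have $H_{jj}=-\Delta^\alpha u$ and the commutator formulae
\begin{equation}\label{eq:comm}
H_{jl}-H_{lj}=iB_{jl}u,\qquad(\nabla_j^\alpha\nabla_l^\alpha-\nabla_l^\alpha\nabla_j^\alpha)\omega_j=\ric_{jl}\omega_j+iB_{jl}\omega_j .
\end{equation}
Put $X_j=\Re(\bar\omega_lH_{lj}-\bar\omega_jH_{ll})$. The first formula gives
\[
X_j=\tfrac12\nabla_j(v^2)+\Re\big(iB_{lj}u\bar\omega_l+\bar\omega_j\Delta^\alpha u\big)
\]
and $\Re(\bar H_{jl}H_{lj})=|H|^2-|B|^2|u|^2$. The second one gives
\[
\dvg X=\Re(\bar H_{jl}H_{lj})-|\Delta^\alpha u|^2+\ric(\omega,\bar\omega)+\Re(iB_{jl}\omega_j\bar\omega_l).\qedhere
\]
\end{proof}

The term $|B|^2|u|^2$ is not controlled by $v^2$ in general. For bounded $u$, it is controlled wherever $v$ is large, so we integrate only over that set.

\begin{cor}\label{cor:trunc}
Let $\ric\ge-K$ and $\kappa=K+\|B\|_\infty$. For $L>0$, put $A=\{v>L\}$, $\eta=(1-L/v)1_A$ and $q=|\Delta^\alpha u|+|B||u|$. Then
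\[
\int_A|\nabla v|^2\,d\mu\le\int_A\big((1+\eta)q^2+2\kappa\eta v^2\big)\,d\mu .
\]
\end{cor}

\begin{proof}
The function $\eta$ is Lipschitz, and $v\nabla\eta=(1-\eta)1_A\nabla v$ almost everywhere. Multiply \eqref{eq:boch} by $\eta$, use $|H|\ge|\nabla v|$ and integrate by parts:
\[
0\ge\int_A\Big(\eta\big(|\nabla v|^2-q^2-\kappa v^2\big)+(1-\eta)\big(|\nabla v|^2-q|\nabla v|\big)\Big)d\mu .
\]
Since $|\nabla v|^2-q|\nabla v|\ge\frac12(|\nabla v|^2-q^2)$, we obtain
\[
\int_A(1+\eta)(|\nabla v|^2-q^2)\,d\mu\le2\kappa\int_A\eta v^2\,d\mu,
\]
which implies the claim.
\end{proof}

\section{Lichnerowicz type estimates}\label{s:L}

\subsection{Arbitrary dimension}

We treat the first two eigenfunctions together, through gauge invariant quadratic expressions. For a $\C^2$-valued function $F=(F_1,F_2)$, put
\[
\rho=|F|^2,\qquad V=\big(2\Re(\bar F_1F_2),\ 2\Im(\bar F_1F_2),\ |F_1|^2-|F_2|^2\big)\in\R^3 .
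\]
Then $|V|=\rho$. For a unit vector $e\in\R^3$ we have $e\cdot V=\langle\sigma_eF,F\rangle$, where $\sigma_e$ is the corresponding combination of Pauli matrices. It is Hermitian and $\sigma_e^2=1$. Hence, for any constant $a\in\R$,
\begin{equation}\label{eq:pauli}
d(e\cdot V-a\rho)=2\Re\langle d^\alpha F,(\sigma_e-a)F\rangle,\qquad|(\sigma_e-a)F|^2=(1+a^2)\rho-2a\,e\cdot V .
\end{equation}

For the proof of Theorem \ref{thm:L} we rescale so that $K=n-1$. The numbers $\gamma_j$ are then degrees of homogeneity on the cone over $M$, like the characteristic constants of Friedland and Hayman \cite{FH}. Let $\mathcal C=(0,\infty)\times M$ carry the metric $dr^2+r^2g$ and the probability measure $m$ proportional to $r^ne^{-r^2/2}dr\,d\mu$. Let $\mathcal L$ be the Friedrichs extension of $d^*d$ in $L^2(m)$, and let $p_t(x,y)$ be the kernel of $\mathcal P_t=e^{-t\mathcal L}$.

Call a smooth function or $1$-form $s$ on $\mathcal C$ \emph{tame} if $|s|+r|\nabla s|$ is bounded by a polynomial in $r$. As $n\ge2$, the function $r^{-2}$ is $m$-integrable. Cutting off near $r=0$ and $r=\infty$ therefore shows that tame functions lie in the form domain of $\mathcal L$. In particular, $\mathcal P_t1=1$.

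\begin{lemma}\label{lem:cone}
There are linear maps $T_t(x,y):T_x\mathcal C\to T_y\mathcal C$ of operator norm at most $1$ such that, for all tame functions $u$, all $t>0$ and all $\xi\in T_x\mathcal C$,
\[
d(\mathcal P_tu)(\xi)=e^{-t}\int_{\mathcal C}du\big(T_t(x,y)\xi\big)\,p_t(x,y)\,dm(y).
\]
Moreover, $\mathcal P_tu\to\int u\,dm$ in $L^2(m)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
The cone satisfies $\ric_{\mathcal C}\ge0$ and $|\ric_{\mathcal C}|=O(r^{-2})$, and the Hessian of $r^2/2$ is the metric. Let $\mathcal L_1$ be the Friedrichs extension of $\nabla^*\nabla+\ric_{\mathcal C}+1$ on $1$-forms, with the adjoint taken in $L^2(m)$. Tame $1$-forms lie in its form domain. The weighted Weitzenb\"ock formula says that $d\mathcal L=\mathcal L_1d$ as differential operators.

Separation of variables yields an orthogonal basis of $L^2(m)$ consisting of the functions $u=r^\gamma p(r^2)\varphi$, where $\Delta\varphi=\gamma(\gamma+n-1)\varphi$, $\gamma\ge0$, and $p$ is a rescaled Laguerre polynomial. They are tame eigenfunctions of $\mathcal L$ with eigenvalues $\gamma+2\deg p$. This proves the last assertion. By the classical Lichnerowicz theorem, either $\gamma\ge1$, or $\gamma=0$ and $\varphi$ is constant. In both cases $du$ is tame. So $du$ lies in the domain of $\mathcal L_1$, and $d\mathcal P_tu=e^{-t\mathcal L_1}du$. This identity extends to the form domain of $\mathcal L$ by density. Finally, by \eqref{eq:dom}, the smooth kernel of $e^{-t\mathcal L_1}$ has operator norm at most $e^{-t}p_t(x,y)$.
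\end{proof}

The next proof follows the semigroup method of Bakry and \'Emery \cite{BE}; see \cite{BGJ} for other matrix-valued uses of it. The Cauchy--Schwarz step is the one behind the quantum Cram\'er--Rao inequality \cite{He}.

\begin{lemma}\label{lem:flow}
Pull $\alpha$ back to $\mathcal C$, and let $F\not\equiv0$ have tame components. Then
\[
\int\rho\,dm-\frac{|\int V\,dm|^2}{\int\rho\,dm}\le4\int|d^\alpha F|^2\,dm .
\]
\end{lemma}

\begin{proof}
The functions $\rho$ and $V$ are tame. Put $\rho_t=\mathcal P_t\rho$ and $V_t=\mathcal P_tV$, so that $|V_t|\le\rho_t$. Fix $\eps>0$ and let $c_t=V_t/(\rho_t+\eps)$. The function $|V|^2/(\rho+\eps)$ of $(\rho,V)$ has bounded first and second derivatives on $\{|V|\le\rho\}$. Thus the chain rule for the Dirichlet form applies and gives
\begin{equation}\label{eq:der}
-\frac{d}{dt}\int\frac{|V_t|^2}{\rho_t+\eps}\,dm=2\int\frac{|dV_t-c_t\,d\rho_t|^2}{\rho_t+\eps}\,dm .
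\end{equation}

Fix $t>0$, $x\in\mathcal C$, $\xi\in T_x\mathcal C$ and a unit vector $e$, and let $a=e\cdot c_t(x)$. By \eqref{eq:pauli},
\[
\mathcal P_t\big(|(\sigma_e-a)F|^2\big)(x)=(1+a^2)\rho_t(x)-2a^2(\rho_t(x)+\eps)\le\rho_t(x).
\]
Apply Lemma \ref{lem:cone} to $e\cdot V-a\rho$. By \eqref{eq:pauli} and the Cauchy--Schwarz inequality,
\[
\big|e\cdot(dV_t-c_t\,d\rho_t)(\xi)\big|^2\le4e^{-2t}\rho_t(x)\int\big|d^\alpha F(T_t(x,y)\xi)\big|^2p_t(x,y)\,dm(y).
\]
The right hand side does not depend on $e$. Maximizing over $e$ and then summing over an orthonormal basis of vectors $\xi$, we obtain
\[
|dV_t-c_t\,d\rho_t|^2\le4e^{-2t}\rho_t\,\mathcal P_t(|d^\alpha F|^2).
\]
So \eqref{eq:der} is at most $8e^{-2t}\int|d^\alpha F|^2dm$. Integrate over $t\in(0,\infty)$, let $\eps\to0$ and use $|V|=\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L}]
Let $f_1,f_2$ be orthonormal eigenfunctions for $\lambda_1^\alpha,\lambda_2^\alpha$, and let $G_j$ be the normalization of $r^{\gamma_j}f_j$ in $L^2(m)$. Then $G_1,G_2$ are tame and orthonormal, and
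\[
\int|d^\alpha G_j|^2dm=(\gamma_j^2+\lambda_j^\alpha)\frac{\int_0^\infty r^{2\gamma_j+n-2}e^{-r^2/2}dr}{\int_0^\infty r^{2\gamma_j+n}e^{-r^2/2}dr}=\frac{\gamma_j^2+\lambda_j^\alpha}{2\gamma_j+n-1}=\gamma_j .
\]
For $0<s<1$, take $F=(\sqrt{1-s}\,G_1,\sqrt s\,G_2)$. Then $\int\rho\,dm=1$ and $\int V\,dm=(0,0,1-2s)$. Lemma \ref{lem:flow} gives $s(1-s)\le(1-s)\gamma_1+s\gamma_2$. Therefore
\[
1\le\inf_{0<s<1}\Big(\frac{\gamma_1}{s}+\frac{\gamma_2}{1-s}\Big)=(\sqrt{\gamma_1}+\sqrt{\gamma_2})^2 .
\]

For the second inequality we work on $M$ with $F=(f_1,f_2)/\sqrt2$, so that $\int V\,d\mu=0$. Put $u=|F|$ and $Z=V/u$, with $Z=0$ where $F=0$. Both functions are Lipschitz and have $L^2$-norm $1$. Where $F\ne0$, the unit vector $N=V/\rho$ is the image of $F/u$ under the Hopf map $S^3\to S^2$. The differential of this map annihilates the direction $iF$ and doubles lengths orthogonally to it. Since $d^\alpha F-dF$ points in the direction $iF$, we have
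\[
4|d^\alpha F|^2\ge4|du|^2+u^2|dN|^2=3|du|^2+|dZ|^2 .
\]
Also, $du$ and $dZ$ vanish almost everywhere on $\{F=0\}$. Every function $e\cdot Z$ is orthogonal to $u$. Bessel's inequality for the constant function $1$ thus yields $(\int u\,d\mu)^2+|\int Z\,d\mu|^2\le1$. By the Poincar\'e inequality,
\[
2(\lambda_1^\alpha+\lambda_2^\alpha)\ge\|du\|_2^2+\|dZ\|_2^2\ge\lambda_2\Big(2-\Big(\int u\,d\mu\Big)^2-\Big|\int Z\,d\mu\Big|^2\Big)\ge\lambda_2\ge\frac{nK}{n-1}.
\]
This proves \eqref{eq:L}. Together with \eqref{eq:CEIS}, it gives the second bound in \eqref{eq:gap}.

For the first bound, put $\beta=\|d\alpha\|_2/(\sqrt2K)$. We may assume $\beta\le1/2$, since the bound is negative otherwise. By \eqref{eq:CEIS}, $\gamma_1\le\lambda_1^\alpha/K\le\beta^2$, and hence $\gamma_2\ge(1-\beta)^2$. It follows that
\[
\lambda_2^\alpha-\lambda_1^\alpha\ge\frac{K}{n-1}(1-2\beta)(n-2\beta+2\beta^2)\ge\frac{K}{n-1}\big(n-2(n+1)\beta\big).\qedhere
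\]
\end{proof}

\begin{ex}[Monopole]\label{ex:monopole}
On the unit sphere $S^2$ with polar coordinates $(r,\theta)$, the form $\alpha_0=\sin^2(r/2)\,d\theta$ is smooth except at the south pole. A direct computation shows that all nonzero combinations of $\cos(r/2)$ and $\sin(r/2)e^{-i\theta}$ have Rayleigh quotient $1/2$ for $\alpha_0$. Multiply both functions by a logarithmic cut-off at the south pole, and cut off $\alpha_0$ where they vanish. This gives smooth potentials with $\lambda_2^\alpha\le1/2+o(1)$. So the bound $\lambda_1^\alpha+\lambda_2^\alpha\ge K$ is sharp on surfaces.
\end{ex}

\begin{ex}[Hopf field]\label{ex:hopf}
On the unit sphere $S^3$, let $\alpha$ be $t$ times the dual of a unit Hopf vector field. Then $K=2$ and $|d\alpha|=2|t|$. The eigenvalues are $j(j+2)+2lt+t^2$ with $j\ge0$ and $l=-j,-j+2,\dots,j$; see \cite{EGHP}. For $t=3/2$ we get $\lambda_1^\alpha=\lambda_2^\alpha$ and $|d\alpha|=3K/2$. Products with round spheres give the same in every dimension $n\ge5$.
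\end{ex}

For uniformly small fields, the argument of \cite{ELMP} improves if one keeps the skew-symmetric part of the magnetic Hessian.

\begin{prop}\label{prop:small}
If $n\ge2$, $\ric\ge K>0$ and $b=\|d\alpha\|_\infty<(1+\sqrt{2(n-1)/n})^{-1}K$, then
\[
\lambda_2^\alpha\ge\frac{n}{2(n-1)}\Big(K-b+\sqrt{(K-b)^2-\tfrac{2(n-1)}{n}b^2}\Big).
\]
\end{prop}

\begin{proof}
By \eqref{eq:comm}, $|H|^2\ge\frac1n|\Delta^\alpha u|^2+\frac12|B|^2|u|^2$. Integrating \eqref{eq:boch}, we see that every eigenvalue $\lambda$ of $\Delta^{s\alpha}$, $0\le s\le1$, satisfies $\frac{n-1}{n}\lambda^2-(K-b)\lambda+\frac12b^2\ge0$. This polynomial has two distinct roots, and the larger one is at most $nK/(n-1)\le\lambda_2$. The continuous function $s\mapsto\lambda_2^{s\alpha}$ cannot cross the interval between the roots.
\end{proof}

\subsection{Surfaces}

We normalize $K=1$ and assume $\nu=\|d\alpha\|_1>0$, the case $\nu=0$ being classical. Suppose for now that $M$ is diffeomorphic to $S^2$. Its area $|M|$ is at most $4\pi$ by the Gauss--Bonnet theorem. Since $\int_Md\alpha=0$, every measurable $D\subseteq M$ satisfies
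\begin{equation}\label{eq:flux}
\Big|\int_Dd\alpha\Big|\le\frac{\nu|M|}{2}\le2\pi\nu .
\end{equation}

\begin{lemma}\label{lem:loop}
Let $w>0$ be smooth, and let $\alpha'=\alpha+d\chi$ be such that $w\alpha'$ is co-closed. Then, for all $\varphi\in C^\infty(M,\C)$,
\[
\Big|\int_Mw\,\langle\alpha',\Im(\bar\varphi\,d\varphi)\rangle\,d\mu\Big|\le\nu\int_Mw|d\varphi|^2\,d\mu .
\]
\end{lemma}

\begin{proof}
Write $w\alpha'=*d\psi$. Let $\Gamma$ be a component of a regular level set of $\psi$, with length element $d\ell$. The vector field dual to $\alpha'$ is tangent to $\Gamma$ and has no zeros there. So we can parametrize $\Gamma$ by $s\in\R/S\Z$ with $ds=\alpha'|_\Gamma=w^{-1}|d\psi|\,d\ell$. As $\Gamma$ bounds a disc, Stokes' theorem and \eqref{eq:flux} give $S\le2\pi\nu$. All nonzero Fourier frequencies on $\R/S\Z$ therefore have modulus at least $1/\nu$, and
\[
\Big|\int_\Gamma w\langle\alpha',\Im(\bar\varphi\,d\varphi)\rangle\frac{d\ell}{|d\psi|}\Big|=\Big|\int_0^S\Im(\bar\varphi\,\partial_s\varphi)\,ds\Big|\le\nu\int_0^S|\partial_s\varphi|^2ds\le\nu\int_\Gamma w|d\varphi|^2\frac{d\ell}{|d\psi|}.
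\]
The lemma follows from Sard's theorem and the coarea formula, since $\alpha'=0$ where $d\psi=0$.
\end{proof}

To bound $\lambda_1^\alpha$ we use a test function that is constant along the integral curves of the potential, in the spirit of \cite{CLPS}. The result is related to a theorem of Michetti, Provenzano and Savo \cite{MPS}: on the sphere with two Aharonov--Bohm poles, the first eigenvalue is largest when the poles are antipodal.

\begin{proof}[Proof of Theorem \ref{thm:S}]
\emph{The first eigenvalue.} After a gauge transformation, $\alpha=*d\psi$, where $\psi$ has median $0$. Let $y(s)=\mu(\psi\le s)$, and let $\ell(s)$ be the length of $\{\psi=s\}$. For regular values $s$, \eqref{eq:flux} gives $\int_{\psi=s}|d\psi|\,d\ell\le\nu|M|/2$. The L\'evy--Gromov inequality \cite[Appendix C]{Gr} states that $\ell/|M|\ge\sqrt{y(1-y)}$. By the coarea formula and the Cauchy--Schwarz inequality,
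\[
\frac\nu2\,y'\ge\frac{\ell^2}{|M|^2}\ge y(1-y)\qquad\text{almost everywhere.}
\]
Since $y$ is non-decreasing and $y(0)\ge1/2$, we get $\mu(\psi>\nu s)\le(1+e^{2s})^{-1}$ for $s>0$. The same holds for $-\psi$, so $\mu(|\psi|\le\nu s)\ge\tanh s$.

The function $U(s)=(\cosh s)^{-\nu}$ is even, decreases for $s>0$, and solves $-U''+\nu^2U=\nu(\nu+1)U/\cosh^2s$. For $u=U(\psi/\nu)$, the coarea formula now gives
\[
\|d^\alpha u\|_2^2\le\int_0^\infty(U'^2+\nu^2U^2)\,ds=\nu(\nu+1)\int_0^\infty\frac{U^2\,ds}{\cosh^2s}\le\nu(\nu+1)\|u\|_2^2 .
\]

\emph{The gap.} Let $\Sigma\cong S^3$ be the unit sphere in the complex span of the first two eigenfunctions, and fix $\eps>0$. For $f\in\Sigma$, put $w=|f|^2+\eps$. Let $\chi_f$ be the solution with mean zero of the elliptic equation $d^*(w(\alpha+d\chi))=0$. It depends continuously on $f$, and $\chi_{-f}=\chi_f$. By the Borsuk--Ulam theorem, we can choose $f\in\Sigma$ such that $\tilde f=e^{-i\chi_f}f$ has mean zero. With $\alpha'=\alpha+d\chi_f$ and $\varphi=\tilde f/\sqrt w$, we have, almost everywhere,
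\begin{align*}
|d^\alpha f|^2&=|d\tilde f|^2+2w\langle\alpha',\Im(\bar\varphi\,d\varphi)\rangle+|f|^2|\alpha'|^2,\\
w|d\varphi|^2&=|d\tilde f|^2-(1-\eps^2w^{-2})\big|d|f|\big|^2 .
\end{align*}
Put $E_\eps(f)=\int\eps^2w^{-2}|d^\alpha f|^2d\mu$. By Lemma \ref{lem:loop}, $2\nu<1$ and $|d|f||\le|d^\alpha f|$,
\[
\lambda_2^\alpha\ge(1-2\nu)\|d\tilde f\|_2^2+2\nu\big\|d^{\alpha'}|f|\big\|_2^2-E_\eps(f)\ge(1-2\nu)\lambda_2+2\nu\lambda_1^\alpha-\max_\Sigma E_\eps .
\]
Since $d^\alpha f=0$ almost everywhere on $\{f=0\}$, the continuous functions $E_\eps$ decrease to $0$ on $\Sigma$ as $\eps\to0$. By Dini's theorem, the convergence is uniform. Hence $\lambda_2^\alpha-\lambda_1^\alpha\ge(1-2\nu)(\lambda_2-\lambda_1^\alpha)$, and \eqref{eq:S} follows from $\lambda_2\ge2$.

If $M$ is a projective plane, lift $\alpha$ to the double cover. There the ground state for $s\alpha$ is simple for all $s\in[0,1]$. It is thus even or odd under the deck transformation, and by continuity from $s=0$ it is even. So $\lambda_1^\alpha$ is the same on $M$ as on the cover, while $\lambda_2^\alpha$ is at least as large.

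\emph{Sharpness.} On the unit sphere, let $\alpha=\nu\zeta(r)\,d\theta$ with $0<\nu<1$. Here $\zeta$ vanishes near both poles, increases to $1$ and then decreases, so that $\|d\alpha\|_1=\nu$. On functions $u(r)e^{ij\theta}$, the quadratic form is a multiple of
\[
\int_0^\pi\Big(|u'|^2+\frac{(j+\nu\zeta)^2}{\sin^2r}|u|^2\Big)\sin r\,dr .
\]
Let $\Lambda_j$ be the corresponding lowest eigenvalue, and let $\zeta\nearrow1$ with the sets $\{\zeta=1\}$ exhausting $(0,\pi)$. By monotone convergence of forms, $\Lambda_0\to\nu(\nu+1)$, the limiting ground state being $\sin^\nu r$. For $\nu\le1/2$ we have $\lambda_1^\alpha=\Lambda_0$, which proves the first claim.

Cutting off $\sin^{1-\nu}r$ near the poles shows that $\limsup\Lambda_{-1}\le(1-\nu)(2-\nu)$. For $\nu>1/2$ we can therefore fix $\zeta$ with $\Lambda_{-1}<\Lambda_0$. Along the family $s\alpha$, the continuous functions $\Lambda_0$ and $\min_{j\ne0}\Lambda_j$ start from $0$ and $2$. They must meet at some $s\in(0,1)$, and there $\lambda_1^{s\alpha}=\lambda_2^{s\alpha}$.
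\end{proof}

\section{Buser type estimates}\label{s:B}

The following resolvent estimate takes the place of the gradient estimate for the heat semigroup.

\begin{lemma}\label{lem:res}
Under the assumptions of Theorem \ref{thm:t}, every $f\in C^\infty(M,\C)$ with $|f|\le1$ satisfies
\[
(f-R_t^\alpha f,f)\le3\sqrt t\,\|d^\alpha f\|_1 .
\]
\end{lemma}

\begin{proof}
Replacing $g$ by $g/t$, we may assume $t=1$ and $\kappa\le1/2$. Let $u=R_1^\alpha f$ and $z=|\Delta^\alpha u|=|f-u|$. We use the notation of Section \ref{s:boch} with $L=3/2$. Since $|u|\le1$, we have $z\le2$ and $q\le z+1/2\le5/2$. The quantity to be estimated is
\[
E:=(f-u,f)=\int_M\langle\omega,d^\alpha f\rangle\,d\mu=\int_M(v^2+z^2)\,d\mu .
\]
Split $\omega=(1-\eta)\omega+\eta\omega$. The first part has length at most $L$. In the second part we integrate by parts and use $|f|\le1$ and $|(d^\alpha)^*(\eta\omega)|\le\eta z+v|\nabla\eta|$. This gives
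\[
E\le\tfrac32\|d^\alpha f\|_1+J,\qquad J:=\int_A\big(\eta z+(1-\eta)|\nabla v|\big)\,d\mu .
\]
It remains to show that $J\le E/2$. The integrand of $J$ is at most
\[
2\eta+(1-\eta)^2+\tfrac14|\nabla v|^2=1+\eta^2+\tfrac14|\nabla v|^2 .
\]
By Corollary \ref{cor:trunc} and the bounds $q^2\le2z^2+\frac12$ and $q^2\le\frac{25}4$,
\[
J\le\int_A\Big(\frac{z^2}2+\frac98+\frac{25}{16}\eta+\eta^2+\frac{\eta v^2}4\Big)d\mu .
\]
On $A$ we have $v=\frac{3}{2(1-\eta)}$, and therefore
\[
\frac{v^2}2-\frac{\eta v^2}4=\frac9{16}\Big(\frac1{(1-\eta)^2}+\frac1{1-\eta}\Big)\ge\frac9{16}(2+3\eta+4\eta^2)\ge\frac98+\frac{25}{16}\eta+\eta^2 .
\]
Hence $J\le\frac12\int_A(z^2+v^2)\,d\mu\le E/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:t}]
Let $h>h_k^\alpha$. Choose disjoint sets $\Omega_1,\dots,\Omega_k$ of positive measure and smooth $U(1)$-valued functions $\tau_p$ with
\[
\int_{\Omega_p}|d^\alpha\tau_p|\,d\mu+\area(\partial\Omega_p)\le h\,\mu(\Omega_p).
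\]
Put $f_p=\tau_p1_{\Omega_p}$, and consider the Hermitian matrix $Q_{pl}=(f_p-R_t^\alpha f_p,f_l)$. By Lemmas \ref{lem:approx} and \ref{lem:res}, $Q_{pp}\le3\sqrt t\,h\,\mu(\Omega_p)$. As $R_t^\alpha$ is a contraction on $L^1$, the matrix is diagonally dominant:
\[
\sum_{l\ne p}|Q_{pl}|\le\int_{M\setminus\Omega_p}|R_t^\alpha f_p|\,d\mu\le\mu(\Omega_p)-\int_{\Omega_p}|R_t^\alpha f_p|\,d\mu\le\mu(\Omega_p)-(R_t^\alpha f_p,f_p)=Q_{pp}.
\]
Using $2|c_pc_l|\le|c_p|^2+|c_l|^2$, we see that every $f=\sum_pc_pf_p$ satisfies
\[
(f-R_t^\alpha f,f)\le\sum_p|c_p|^2\sum_l|Q_{pl}|\le6\sqrt t\,h\,\|f\|_2^2 .
\]
We can choose such an $f\ne0$ orthogonal to the first $k-1$ eigenfunctions. By the spectral theorem, the left hand side is then at least $\frac{t\lambda_k^\alpha}{1+t\lambda_k^\alpha}\|f\|_2^2$. Now let $h\to h_k^\alpha$.
\end{proof}

\begin{rmk}
For $d\alpha=0$ and $2Kt\le1$, one has $\|f-P_t^\alpha f\|_1\le2\sqrt t\,\|d^\alpha f\|_1$ by \cite[Lemma 6.4]{ELMP}. With $P_t^\alpha$ in place of $R_t^\alpha$, this bounds $\sum_l|Q_{pl}|$ by $2\sqrt t\,h\,\mu(\Omega_p)$. Hence the first inequality in \eqref{eq:oldB} holds with $1$ in place of $1/k$.
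\end{rmk}

Finally, we show that \eqref{eq:B} has the correct order in all parameters at once.

\begin{prop}\label{prop:opt}
There is a universal constant $c>0$ with the following property. For all $n\ge3$, $k\in\N$, $K,b\ge0$ and $h>0$, there is a closed connected $n$-manifold with a magnetic potential $\alpha$ such that $\ric\ge-K$, $\|d\alpha\|_\infty\le b$, $h_k^\alpha\le h$ and
\[
\lambda_k^\alpha\ge c\max\{h\sqrt{K+b},\,h^2\}.
\]
\end{prop}

\begin{proof}
Taking the product with a sufficiently small flat torus preserves $\lambda_k^\alpha$ and the three constraints. It thus suffices to find examples of dimension at most $3$. Example \ref{ex:circle} with $\ell=2k/h$ gives $\lambda_k^\alpha=\pi^2h^2/4$. So we may assume that $h\le c_0\sqrt{\max\{K,b\}}$ for a small universal $c_0$. In the rest of the proof, integrals refer to the Riemannian volume and $C$ denotes universal constants.

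Replace the unit ball of $\R^3$ by a fixed compact connected piece $P$, with a smooth resulting metric, and fix a potential $\alpha_0$ supported in the interior of $P$, as follows. If $b\ge K$, let $P$ be the flat ball and let $d\alpha_0\not\equiv0$. If $b<K$, let $P$ be the connected sum of the ball with $S^1\times S^2$, and let $\alpha_0$ be closed with period $\pi$ around the handle. In both cases, $d^{\alpha_0}f=0$ has no nonzero solution on $D=P\cup\{1\le|x|\le2\}$. By compactness,
\begin{equation}\label{eq:D}
\int_D|f|^2\le C\int_D|d^{\alpha_0}f|^2 .
\end{equation}

For $R\ge4$, let $W_R$ be the cube $[-R/2,R/2]^3$ with the unit ball replaced by $P$. Given a smooth $f$ on $W_R$, put $\mathcal E=\int_{W_R}|d^{\alpha_0}f|^2$ and $u=\zeta|f|$, where $\zeta$ is a fixed cut-off equal to $0$ on $P$ and to $1$ outside $D$. Regard $u$ as a function on the flat cube, with mean value $\bar u$. The scale invariant Sobolev--Poincar\'e inequality and \eqref{eq:D} give
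\[
\Big(\int|u-\bar u|^6\Big)^{1/3}\le C\int|du|^2\le C\mathcal E .
\]
Since $u=0$ on the unit ball, it follows that $\bar u^2\le C\mathcal E$. By H\"older's inequality and \eqref{eq:D}, we conclude that $\int_{W_R}|f|^2\le CR^3\mathcal E$.

Arrange $kj$ copies of $W_R$ in a row, where $j\ge R^2$, and identify opposite faces of the resulting box. The copies of $\alpha_0$ define a potential $\alpha$ on this closed manifold. Summing the last inequality over all cells gives $\lambda_k^\alpha\ge\lambda_1^\alpha\ge R^{-3}/C$. On the other hand, $k$ blocks of $j$ consecutive cells, with $\tau=1$, give
\[
h_k^\alpha\le\frac{j\int_P|\alpha_0|+2R^2}{j\operatorname{vol}(W_R)}\le CR^{-3}.
\]
In the first case the manifold is flat and $|d\alpha|\le C$. In the second case $d\alpha=0$ and $\ric\ge-C$.

Now divide all lengths by $s=\sqrt{\max\{K,b\}/C}$. Then $\ric\ge-K$ and $\|d\alpha\|_\infty\le b$, while $h_k^\alpha\le CsR^{-3}$ and $\lambda_k^\alpha\ge s^2R^{-3}/C$. If $c_0$ is small enough, we can choose $R\ge4$ with $CsR^{-3}=h$. This yields $\lambda_k^\alpha\ge hs/C^2$, as required.
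\end{proof}

\end{document}
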